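# Global stability of supersonic ramp flows with sonic shocks and attached fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a fluid with non-convex isentropes, steady supersonic flow past a ramp can contain large Prandtl–Meyer fans attached to large sonic shocks. We prove that these flows are globally stable for the full Euler equations with a general equation of state. The inflow and the wall slope may be arbitrary small BV perturbations. We obtain a global entropy solution, persistence of the wave pattern, $L^1$ dependence on the data, and convergence to a self-similar flow downstream. The number and strength of the shocks and fans are unrestricted.

## 1. Introduction

### 1.1 The problem and the theorem

The steady Euler equations are
$$
\begin{aligned}
&(\rho u)_x+(\rho v)_y=0, &&(\rho u^2+p)_x+(\rho uv)_y=0,\\
&(\rho uv)_x+(\rho v^2+p)_y=0, &&(\rho uB)_x+(\rho vB)_y=0.
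\end{aligned}\tag{1.1}
$$
Here $\tau=1/\rho$, $q^2=u^2+v^2$ and $B=q^2/2+e+p\tau$. The internal energy $e(\tau,S)$ is smooth, with $p=-e_\tau$, $T=e_S>0$ and $c^2=-\tau^2p_\tau>0$. An *entropy solution* is a weak solution with $(\rho uS)_x+(\rho vS)_y\ge0$.

Let $\Gamma=-\tau p_{\tau\tau}/(2p_\tau)$ be the fundamental derivative and $G=\tau p_S/T$ the Grüneisen coefficient. Bethe–Zel'dovich–Thompson (BZT) fluids are those in which $\Gamma$ changes sign. We describe states by $U=(w,p,S,B)$, where $w=v/u=\tan\theta$.

The wall is $y=y_w(x)=\int_0^xg$. We solve (1.1) in $\{x>0,\ y>y_w(x)\}$ with
$$U(0,y)=U_0(y),\qquad w=g\ \text{ on the wall}.\tag{1.2}$$

A *ramp flow* is a nonconstant, piecewise smooth solution $\bar U(y/x)$ with constant data $(\bar U_\infty,\bar g)$. It consists of constant states, centered $C_+$ fans, and $m\ge0$ shocks which the fluid crosses from above. We number the shocks $1,\dots,m$ starting from the wall. They bound sectors $0,\dots,m$. Let $\bar U_j$ be the restriction of $\bar U$ to sector $j$, extended to all slopes $y/x$ by its end values.

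At a shock, the subscripts $f$ and $b$ denote the front and the back, and $N$ is the normal velocity. Put $R=\rho_b/\rho_f$ and $M=N_b/c_b$. At the back state, let $A$ be the Mach angle and $\beta$ the angle between the velocity and the shock, so that $\sin\beta=M\sin A$. With $G$ evaluated there, set
$$\varkappa=\frac{\tan\beta}{\tan A},\qquad \zeta=\frac{1+(R-1)\sin^2\beta}{2-GM^2(R-1)}.$$
We assume the following.

- **(H1)** On the closure of the range of $\bar U$, we have $u>c$ and $\Gamma\ne0$.
- **(H2)** Each shock satisfies $S_b>S_f$, $N_f\ge c_f$ and $N_b\le c_b$.
- **(H3)** At each shock the denominator of $\zeta$ is nonzero, and $(1-\varkappa^2)\zeta<1$.

The sign of $\Gamma$ may differ between sectors. A side of a shock on which $N=c$ is called *sonic*, and both sides may be sonic.

Lemma 1 shows that (H3) is the usual weak-branch condition: along the shock polar, the flow angle increases with the pressure. The inequality in (H3) is automatic if the back side is sonic. Moreover, $0<\zeta<1$, and hence (H3) holds, whenever
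$$G\ge0,\qquad (1+G)M^2(R-1)\le1.\tag{1.3}$$
The second inequality is the non-strict form of Majda's stability criterion [16]. For a polytropic van der Waals gas, every rarefaction shock satisfies (1.3).

**Theorem.** *Let $\bar U$ be a ramp flow satisfying (H1)–(H3). There are $\varepsilon_0>0$, $C$ and $\mu\in[0,1)$ such that the following holds whenever*
$$|U_0(0+)-\bar U_\infty|+\operatorname{TV}U_0+|g(0+)-\bar g|+\operatorname{TV}g\le\varepsilon\le\varepsilon_0 .$$

**(a) Existence.** *Problem (1.1)–(1.2) has a global entropy solution $U$ with $\sup_x\operatorname{TV}U(x,\cdot)\le C$. It is the limit of every sequence of the front-tracking approximations of Section 4 whose mesh tends to zero and whose data converge to $(U_0,g)$.*

**(b) Structure.** *There are Lipschitz curves $y_w<y_1<\dots<y_m$ issuing from the corner such that $|U-\bar U_j|\le C\varepsilon$ in the $j$-th region they bound. Each curve is a shock satisfying (H2) almost everywhere. Its slope and its two traces stay within $C\varepsilon$ of their unperturbed values, and have total variation at most $C\varepsilon$ on $0<x<\infty$.*

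**(c) Continuous dependence.** *Let $V$ be the solution for a second such pair $(V_0,\tilde g)$, with wall $\tilde y_w$. For $r\ge x>0$,*
$$\int_0^r|U(x,y_w(x)+y)-V(x,\tilde y_w(x)+y)|\,dy\le C\big(D+x^\mu D^{1-\mu}\big),$$
*where $D=\int_0^{Cr}|U_0-V_0|+\int_0^x|g-\tilde g|$. One can take $\mu=0$, giving uniformly Lipschitz dependence, if the wave next to the wall is a fan, or is a shock with $M<1$ and $0<\zeta<1$.*

**(d) Asymptotics.** *The solution $U^\infty$ with constant data $(U_0(\infty),g(\infty))$ is self-similar. For every $r\geq 1$,*
$$\lim_{x\to\infty}\frac1x\int_0^{rx}|U(x,y_w(x)+y)-U^\infty(x,g(\infty)x+y)|\,dy=0 .$$

We do not prescribe where the perturbed shocks are sonic. Uniqueness is proved in the sense stated in (a). We do not address uniqueness among all weak entropy solutions.

### 1.2 Previous results

Vimercati, Kluwick and Guardone [18] constructed the self-similar ramp flows of BZT fluids. Lai [12] proved the first stability results, for two of these patterns:

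- shock–fan–shock, for potential flow;
- fan–shock–fan, for the full Euler equations with $S$ and $B$ constant in the inflow.

These are existence theorems near the corner, for $C^1$ inflows whose derivatives satisfy sign conditions. Lai [13] later constructed global potential flows in a duct with straight walls and uniform inflow.

For polytropic ideal gases, global BV results are known near one large shock (Chen–Zhang–Zhu [7], Chen–Li [6]) and near one large fan (Chen–Kuang–Zhang [5]).

For general systems, the large-data theories of Schochet [17] and Lewicka [14, 15] require the large shocks to be noncharacteristic. Bianchini and Bressan [2] need no convexity, but require small total variation. Corli and Sablé-Tougeron [9] and Colombo and Corli [8] treat sonic phase boundaries and Chapman–Jouguet detonations between nearly constant states. A recent viscous result of Huang, Wang and Zhang [11] concerns a shock and a fan of different families.

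To my knowledge, no global stability theorem was known for an inviscid system near a large shock with a large attached fan. Relative to [12], the theorem is global, covers every pattern satisfying (H1)–(H3), and removes the smoothness and sign conditions. Parts (c) and (d) have no counterpart there.

### 1.3 Method

We use front tracking [1, 3] and a functional of Bressan–Liu–Yang type [4]. Working with characteristic fluxes follows Hu and LeFloch [10]. Using a term quadratic in the distance to handle large fans follows Lewicka [15]. Sonic shocks require four further ingredients.

1. The Riemann problem at a nearly sonic shock is written as one $C^{1,1}$ equation, valid whether or not the outgoing shock is sonic.
2. The main Glimm functional gives no weight to the rarefactions of the fans. Instead it counts the distance of each large shock from being sonic.
3. A second Glimm functional, with strengths raised to a power $\nu<1$, controls the errors of the scheme.
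4. To compare two solutions, we first move the large shocks of one onto those of the other. The entropy conditions of both solutions then make the acoustic $L^1$ flux point into the shock.

## 2. Preliminaries

### 2.1 Mass coordinates

Put $t=x$ and $dz=\rho u\,dy-\rho v\,dx$, with $z=0$ on the wall. The problem becomes
$$H(U)_t+F(U)_z=0,\qquad S_t\ge0\quad(t,z>0),\qquad w(t,0)=g(t),\tag{2.1}$$
$$H=\Big(\frac1{\rho u},\ u+\frac p{\rho u},\ v,\ B\Big),\qquad F=(-w,\,-pw,\ p,\ 0).$$
The two formulations are equivalent for weak solutions (cf. [19]). Indeed, the first equation makes $dy=dz/(\rho u)+w\,dt$ closed, and this defines a bi-Lipschitz change of variables. It turns a law $f_x+h_y=0$ into $(f/\rho u)_t+(h-fw)_z=0$, and likewise for inequalities. From now on, "left" means smaller $z$.

Since $u>c$, the matrix $DH$ is invertible. There are three families, denoted $-,0,+$ in increasing order of speed. The speed $\lambda_0=0$ is double. Its waves are contacts, across which only $(S,B)$ jumps. The other speeds and eigenvectors are
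$$\lambda_\pm=\pm\frac{\rho c}{\cos(\theta\pm A)},\qquad r_\pm=\pi_\pm(\pm n,1,0,0),\qquad n=\frac{\cot A}{\rho u^2}.$$
Along $r_\pm$ one has $d\lambda_\pm=\rho u\,d\tan(\theta\pm A)$ and $d(\theta\pm A)=\pm\Gamma\,dp/(\rho q^2\sin A\cos A)$. So near the range of $\bar U$ we can choose $\pi_\pm\neq0$ with $r_\pm\cdot\nabla\lambda_\pm=1$.

Put $k_w=|\pi_-/\pi_+|$ and $E_\pm=DH\,r_\pm$. Let $E_0$ be the $4\times2$ matrix $\partial H/\partial(S,B)$.

Let $\mathcal R_\pm(\sigma)$ and $\mathcal S_\pm(\sigma)$ be the rarefaction and local Hugoniot curves, parametrized by the jump $\sigma$ of $\lambda_\pm$. The wave curve $T_\pm(\sigma)$ equals $\mathcal R_\pm(\sigma)$ for $\sigma\ge0$ and $\mathcal S_\pm(\sigma)$ for $\sigma<0$. For $\sigma\in\mathbb R^2$, let $T_0(\sigma)$ be translation of $(S,B)$ by $\sigma$.

We use the following classical facts; see [3, Chapters 5 and 7]. Their proofs are unaffected by the double contact field.

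- Riemann problems between nearby states are uniquely solved by $T_+T_0T_-$.
- Across a nontrivial weak jump on $\mathcal S_\pm(\sigma)$ the entropy changes strictly. It increases along particle paths exactly when $\sigma<0$, that is, when the strict Lax inequalities hold.
- When weak waves $\sigma,\sigma'$ interact, strengths add family by family up to $O(|\sigma||\sigma'|)$. If the waves belong to one family, the error is $O(|\sigma\sigma'|(|\sigma|+|\sigma'|))$.

### 2.2 The background flow

Let $0<s_1<\dots<s_m$ be the shock speeds in the variables $(t,z)$. In sector $j$,
$$\bar U=\gamma_j(\Pi_j(z/t)).$$
Here $\gamma_j:[a_j,b_j]\to\mathbb R^4$ is an integral curve of $r_+$ parametrized by $\lambda_+$, and $\Pi_j$ is the nearest-point projection onto $[a_j,b_j]$. We allow $a_j=b_j$.

The states to the left and right of shock $j$ are $\gamma_{j-1}(b_{j-1})$ and $\gamma_j(a_j)$. The last two conditions in (H2) say that $b_{j-1}\ge s_j\ge a_j$, with equality on a sonic side. A side facing a nontrivial fan is therefore sonic. Only the left side of shock $1$ and the right side of shock $m$ can fail to be sonic.

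**Lemma 1.** *Fix a shock of $\bar U$ with speed $s$. Let $[H]$ be the jump of $H$, and evaluate all other quantities at the left state.*

1. *The vectors $E_-$ and $[H]$ and the columns of $E_0$ form a basis.*
2. *Let $\ell$ be the coefficient of $E_-$ in the expansion of $E_+$ in this basis, and put $k_s=|\ell|(\lambda_+-s)/(s-\lambda_-)$. Then $k_sk_w<1$.*
3. *If $M<1$ and $0<\zeta<1$, then $|\ell|k_w\lambda_+<|\lambda_-|$.*

*Proof.* Linearize the jump conditions with the front state fixed. Let $J=\rho N$, let $L=q\cos\beta$ be the tangential velocity, and let $\phi$ be the shock angle. The conditions are
$$J^2(\tau_f-\tau)=p-p_f,\qquad N_f-N_b=J(\tau_f-\tau),\qquad e-e_f=\tfrac12(p+p_f)(\tau_f-\tau).$$
Put $\Delta=dp+J^2d\tau$. The third condition gives $T\,dS=\frac12(\tau_f-\tau)\Delta$. Combined with $dp=-\rho^2c^2d\tau+\rho GT\,dS$, this yields
$$\big(2-GM^2(R-1)\big)\Delta=2(1-M^2)\,dp.\tag{2.2}$$
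The first two conditions give
$$2J(\tau_f-\tau)\,dJ=\Delta,\qquad J\,d(N_f-N_b)=dp-\Delta/2.\tag{2.3}$$
We also have $\tau_f\,dJ=dN_f=L\,d\phi$, $dL=-N_f\,d\phi$ and $\theta=\phi-\arctan(N_b/L)$. Hence
$$q^2d\theta=L\,d(N_f-N_b)-N_b(N_f-N_b)\,d\phi=\frac LJ\Big(dp-\frac\Delta2(1+R\tan^2\beta)\Big).$$
Now use $1-M^2=(1-\varkappa^2)\cos^2\beta$. Every nonzero solution of the linearized conditions has $dp\ne0$ and
$$X:=\frac{dw}{n\,dp}=\frac{1-(1-\varkappa^2)\zeta}{\varkappa}>0.\tag{2.4}$$

In mass coordinates the linearized conditions read $(DF-sDH)\,dU=-[H]\,ds$. If assertion 1 failed, there would be a solution with $ds=1$ and with $dU$ a combination of $r_-$ and contact directions. It would satisfy $dw\,dp\le0$, contradicting (2.4).

There is a solution in which $dU$ equals $r_++\ell\frac{\lambda_+-s}{s-\lambda_-}r_-$ plus a contact direction. Inserting it in (2.4) gives $k_sk_w=|1-X|/(1+X)<1$.

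Finally, for $M<1$,
$$\mathfrak L:=\frac{\lambda_+(s-\lambda_-)}{|\lambda_-|(\lambda_+-s)}=\frac{\sin(A+\beta)}{\sin(A-\beta)}=\frac{1+\varkappa}{1-\varkappa},\qquad \frac{|\ell|k_w\lambda_+}{|\lambda_-|}=k_sk_w\mathfrak L.\tag{2.5}$$
The last quantity is less than $1$ exactly when $\varkappa<X<1/\varkappa$, that is, when $0<\zeta<1$. ∎

From now on, $\ell$ and $k_s$ refer to shock $1$, and $k_w$ is evaluated at the wall state of $\bar U$. We set $k_s=0$ if $m=0$. We still have $k_sk_w<1$, because either $k_s=0$ or sector $0$ is constant.

## 3. The Riemann problem at a large shock

Write $(y)_\pm=\max(\pm y,0)$, and define
$$
\begin{aligned}
\mathcal H^L(U,s)&=(F-sH)\big(\mathcal R_+((s-\lambda_+(U))_+)\,U\big),\\
\mathcal H^R(U,s)&=(F-sH)\big(\mathcal R_+(-(\lambda_+(U)-s)_+)\,U\big).
\end{aligned}
$$
The derivative of $F-sH$ along $r_+$ is $(\lambda_+-s)E_+$. So each function has the form $(F-sH)(U)+Y^2k(U,Y)$, where $k$ is smooth and $Y$ is the positive part occurring in its definition. Both functions are therefore $C^{1,1}$. At the states of a background shock, they have the same first derivatives as $F-sH$.

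A *large front* is a triple $(U^L,U^R,s)$ close to a shock of $\bar U$. Set
$$y^L=s-\lambda_+(U^L),\qquad y^R=\lambda_+(U^R)-s,\qquad \varrho=\mathcal H^L(U^L,s)-\mathcal H^R(U^R,s).$$
On each side we call $d=(y)_-$ the *defect* and $(y)_+$ the *excess*. We call $\varrho$ the *residual*. If the residual and both excesses vanish, the front is an exact shock satisfying (H2).

Suppose a weak wave of strength $\sigma$ hits the front, and let $U_l,U_r$ be the outer states. We determine $(\sigma_-,\sigma_0,s')$ from
$$\mathcal H^L(U_*,s')-\mathcal H^R(U_r,s')=\varrho,\qquad U_*=T_0(\sigma_0)T_-(\sigma_-)U_l.\tag{3.1}$$
Put $\hat y^L=s'-\lambda_+(U_*)$ and $\hat y^R=\lambda_+(U_r)-s'$, and define
$$\sigma^L=\big(\hat y^L-(y^L)_+\big)_+,\qquad \sigma^R=\big(\hat y^R-(y^R)_+\big)_+ .$$
From left to right, the outgoing waves are the wave $\sigma_-$, the contact $\sigma_0$, a $+$ rarefaction $\sigma^L$, the large front
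$$\big(\mathcal R_+(\sigma^L)U_*,\ \mathcal R_+(-\sigma^R)U_r,\ s'\big),$$
and a $+$ rarefaction $\sigma^R$.

**Lemma 2.** *Let the triple be within $\eta$ of its background value, and let $|\sigma|\le\eta$, with $\eta$ small. Then the solver is well defined. It preserves the residual and does not increase the excesses. The outgoing weak waves move away from the large front, and no $+$ rarefaction is emitted on a non-sonic side. Moreover:*

1. *All outgoing weak strengths, and the change of the triple, are $O(|\sigma|)$.*
2. *If a $+$ wave hits shock $1$ from the left, then $|\sigma_-|\le(k_s+O(\eta))|\sigma|$.*
3. *If a $+$ wave arrives on a sonic side, then $\sigma_-$, $\sigma_0$ and $s'-s$ are $O(\eta|\sigma|)$. So are the emitted rarefaction and the change of defect on the opposite side.*
4. *In case 3, suppose the incoming wave is a rarefaction jump traveling at the mean of its two characteristic speeds. Then on its own side the defect decreases by at least $\sigma/2$, and the emitted rarefaction has strength at most $2\sigma/3$.*

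Here and below, "sonic side" refers to the background shock.

*Proof.* At the background, the derivative of (3.1) with respect to $(\sigma_-,\sigma_0,s')$ is
$$\big((\lambda_--s)E_-,\ -sE_0,\ [H]\big).$$
It is invertible by Lemma 1. So the solution is a $C^{1,1}$ function of $(U_l,U_r,\varrho)$. For $\sigma=0$ it equals $(0,0,s)$. Since $\sigma^{L,R}\le(\hat y^{L,R}-y^{L,R})_+$, assertion 1 follows.

On each side the new value of $y$ is $\min(\hat y,(y)_+)$, so the excess does not increase. An emitted rarefaction never passes the sonic point. Hence it moves away from the front, and $\mathcal H^L$ or $\mathcal H^R$ is constant along it. The residual is therefore preserved.

At the background, moving $U_l$ or $U_r$ along $r_+$ changes (3.1) at the rate $\pm(\lambda_+-s)E_+$. This gives assertion 2. The rate vanishes on a sonic side, which gives assertion 3.

In case 4, the jump can reach the front only if $\sigma<2d$. On its side $y=-d$ and $\hat y=-d+\sigma+O(\eta\sigma)$. Hence $(\hat y)_-\le d-\sigma/2$ and $(\hat y)_+\le2\sigma/3$. ∎

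## 4. Front tracking

### 4.1 The algorithm

Fix a mesh $0<\delta\le\varepsilon$. Take piecewise constant data with finitely many jumps and total variation at most $\varepsilon$, equal to $(\bar U_\infty,\bar g)$ near the origin. An exponent $\nu\in(\frac12,1)$ is chosen below. Put $\iota=\delta^{1/(1-\nu)}$. Fix $\hat\lambda$ larger than the absolute values of all characteristic and shock speeds.

An approximate solution is an ordered list of constant states separated by fronts of three kinds.

- The $m$ *large fronts* move with their speeds $s$. They bound sectors $0,\dots,m$.
- *Weak fronts* are shocks, contacts or rarefaction jumps. Shocks and contacts move with their exact speeds. A rarefaction jump moves with the mean of its two characteristic speeds.
- *Non-physical fronts* are arbitrary small jumps moving with speed $\hat\lambda$.

A newly created rarefaction of strength $\sigma$ is split into $\lceil\sigma/\delta\rceil$ equal fronts. A rarefaction that continues an incoming rarefaction front through a collision of weak fronts is not split.

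At the origin we start with $\bar U$, splitting its fans. We call these rarefaction fronts *original*. At the jumps of the initial data we solve the Riemann problems.

Two neighbors in the list collide when they are at the same point and the left one is strictly faster. Simultaneous events are processed one at a time, in any order. Two contacts never collide, and neither do two neighboring rarefaction fronts of one family. The *physical events* and their amounts $I$ are as follows.

| Event | Amount $I$ |
|---|---|
| Crossing of weak fronts of different families | $\lvert\sigma\rvert\lvert\sigma'\rvert$ |
| Merging of two weak shocks of one family | $\lvert\sigma\sigma'\rvert$ |
| Cancellation of a shock and a rarefaction of one family | $\min(\lvert\sigma\rvert,\lvert\sigma'\rvert)$ |
| A weak front hits a large front or the wall | $\lvert\sigma\rvert$ |
| A jump of $g$ | $\lvert\Delta g\rvert$ |

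If $I\ge\iota$, or if $g$ jumps, the event is *accurate*. Between weak fronts we then solve the Riemann problem. At a large front we use Section 3. At the wall we emit the $+$ wave that restores $w=g$.

All other physical events are *simplified*. Two weak fronts then keep their strengths, which are added if the families agree. A non-physical front of size $O(I)$ on their right closes the gap. A weak front hitting a large front or the wall is simply declared non-physical.

There are two further kinds of event. When a non-physical front overtakes a weak front $\sigma$, the weak front keeps its strength, and the non-physical size is multiplied by at most $1+C|\sigma|$. When a non-physical front reaches a large front, it is *absorbed*: its left state becomes $U^L$, and $s$ is unchanged.

### 4.2 Two Glimm functionals

Call a sector *free* if each shock bounding it is sonic on the side facing it. In a sector that is not free, $\bar U$ is constant. The $+$ rarefaction fronts in free sectors are called *passive*. All other weak fronts are *active*.

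For an active front $\alpha$, let $A_\alpha$ be the sum of $|\sigma|^\nu$ over the other weak fronts of its sector that are either

- of a faster family and to the left of $\alpha$, or
- active and of the same family as $\alpha$.

Define
$$
\mathcal G_{\nu,\vartheta}=\sum_{\rm active}c_\alpha|\sigma_\alpha|^\nu e^{KA_\alpha}+\vartheta\sum_{\rm passive}|\sigma_\alpha|^\nu+\omega\sum_{\rm sonic\ sides}d+c_g\sum_{\rm later\ jumps}|\Delta g|^\nu .
$$
In sector $0$ we take $c_\alpha=k,\omega,1$ for the families $-,0,+$, where $k$ is fixed with
$$k_w<k,\qquad kk_s<1.$$
In sector $j\ge1$ we take $c_\alpha=\Omega^j$. The remaining constants are chosen in this order: $\omega$ small, then $K$, $\Omega$, $c_g$ large, then $\eta$ small. In this subsection $o(1)$ refers to $\eta\to0$, and $C_0$ is independent of all these choices.

We use two functionals:
$$\mathcal G=\mathcal G_{1,0},\qquad \mathcal G^*=\mathcal G_{\nu,\vartheta}\quad\text{with }\vartheta=\eta^{1/4}.$$
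Let $\bar b=\sum_j(b_j-a_j)$. Initially $\mathcal G\le C\varepsilon$. If $\varepsilon_0$ is small compared with $\vartheta$, we can choose $\nu$ so close to $1$ that
$$\mathcal G^*(0)\le\vartheta(\bar b+\tfrac12),\qquad(1+1/\delta)^{1-\nu}\le1+\eta .$$
This choice depends on $\delta$ and on the data, but none of our constants depends on $\nu$. The second condition implies that $1-\nu=o(1)$, and that splitting a rarefaction multiplies $\sum|\sigma|^\nu$ by at most $1+\eta$.

Our induction hypothesis is the following.

**(B)** The states of sector $j$ are within $\eta$ of $\gamma_j$. The large fronts and the wall state are within $\eta$ of their background values. All other fronts have size at most $\eta$. Finally, $\mathcal G^*\le\vartheta(\bar b+1)$.

**Lemma 3.** *Assume (B) before an event. There is $c_*>0$ such that at a physical event*
$$\Delta\mathcal G^*\le-c_*\vartheta I^\nu,\qquad\Delta\mathcal G\le0,$$
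*and $\Delta\mathcal G\le-c_*I$ if the event is accurate. An absorption increases each functional by at most $C$ times the absorbed size. The overtaking of a weak front by a non-physical front changes neither functional.*

*Proof.* The last two statements are immediate. For physical events we treat $\mathcal G^*$. The argument for $\mathcal G\le\mathcal G^*$ is the same with $\nu=1$ and $\vartheta=0$, except where indicated.

By (B),
$$\sum_{\rm passive}|\sigma|^\nu\le\bar b+1,\qquad\sum_{\rm active}|\sigma|^\nu=o(1).$$
So $e^{KA_\alpha}\le e^{K(\bar b+2)}$ for all active fronts, and $e^{KA_\alpha}=1+o(1)$ for active $+$ fronts. For a front not involved in the event, $A_\alpha$ increases by at most $CI^\nu$. Together these fronts contribute at most $CK\mathcal G^*I^\nu=o(1)I^\nu$.

*The wall.* An incoming $-$ front carries at least $kI^\nu$. The reflected wave has strength at most $(k_w+o(1))I$ and weight at most $1+o(1)$. Since $k>k_w$, the functional decreases by a fixed multiple of $I^\nu$. A jump of $g$ is paid for by taking $c_g$ large.

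*An active $+$ front hits a large front from the left.* It carries at least $I^\nu$. The defects and the new passive fronts cost at most $C_0(\omega+\vartheta)I^\nu$.

If the side is sonic, the new $-$ and $0$ waves cost $o(1)I^\nu$ by Lemma 2(3). Otherwise we are in sector $0$, which then contains no passive fronts. By Lemma 2(2), those waves cost at most $(kk_s+C_0\omega+o(1))I^\nu$. Fix $\omega\le\min(1,k)$ so that $kk_s+2C_0\omega<1$.

*Crossing.* Let $\Theta=\exp(K\sum|\sigma|^\nu)$, where the sum is over the passive fronts of the sector to the left of the colliding pair. All active fronts involved have $e^{KA}\le2\Theta$. The slower front $\alpha$ is active and has $e^{KA_\alpha}\ge\Theta$.

In the crossing, $A_\alpha$ drops by $|\sigma'|^\nu$, where $\sigma'$ is the strength of the faster front. This gains at least $c_\alpha K\Theta I^\nu$. By subadditivity of $\sigma\mapsto|\sigma|^\nu$, the changes of strength and the new fronts cost at most $C_0\Theta I^\nu$ times the largest $c_\alpha$ of the sector. The ratio of two such coefficients in one sector is at most $\max(1,k)/\omega$. So we can fix $K$, independently of $\Omega$, for which the gain dominates.

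*An active front hits large front $j$ from the right.* It carries at least $\Omega^jI^\nu$. By Lemma 2(1), the total cost is at most $C_0\max(1,k)\Omega^{j-1}e^{K(\bar b+2)}I^\nu$. Fix $\Omega$ large.

*Merging.* We have
$$|\sigma|^\nu e^{K|\sigma'|^\nu}+|\sigma'|^\nu e^{K|\sigma|^\nu}\ge|\sigma+\sigma'|^\nu+2KI^\nu .$$
The interaction errors are $O(\eta I)$, and they cost $o(1)I^\nu$.

*Cancellation.* The interaction errors are again $O(\eta I)$. The outgoing front of the same family, if there is one, has the type of one incoming front and is not stronger than it. The other incoming front disappears, which gains at least $\vartheta I^\nu$.

All costs, including those from uninvolved fronts, come from the errors. They are at most $C(\eta I)^\nu\le C\eta^{1/2}I^\nu$, which is much less than $\vartheta I^\nu$. For $\mathcal G$, use instead that the shock is active and loses at least $I/2$ of its strength.

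*A passive front hits a large front.* By Lemma 2(4), the passive fronts on its side give a gain of at least
$$\vartheta\big(1-(1+\eta)(2/3)^\nu\big)I^\nu\ge\vartheta I^\nu/10,$$
and they increase no exponent $A_\alpha$. The defect gives a further gain of $\omega I/2$, which is the gain used for $\mathcal G$. By Lemma 2(3), all costs are at most $C(\eta I)^\nu$.

Simplified collisions of weak fronts obey the same estimates with no errors. Declaring a front non-physical removes its term and increases no other term. ∎

### 4.3 Global estimates

For a weak front at $z_\alpha(t)$, put $\xi_\alpha=\min(z_\alpha/t,\hat\lambda)$.

**Proposition 4.** *If $\varepsilon_0$ is small, the algorithm has finitely many events and defines an approximate solution for all $t\geq0$. It has the following properties.*

1. *The sum of $I$ over all physical events is at most $C\varepsilon$. So are the total strength of the active fronts at any time, and the variation in time of the large triples and of the wall state.*
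2. *Every rarefaction front has strength at most $C\delta$. The residuals, the excesses and the total size of the non-physical fronts are at most $C\delta$.*
3. *In sector $j$ we have $|U(t,z)-\gamma_j(\Pi_j(z/t))|\le C\varepsilon$.*
4. *$\int_0^\infty\sum_\alpha|\sigma_\alpha||\dot\xi_\alpha|\,dt\le C\varepsilon$.*

*Proof.* **Step 1: induction.** Suppose that (B) and $\sum I\le1$ hold before each of finitely many initial events. We prove assertions 1 and 2 up to the end of the last of them.

Follow a rarefaction front or a non-physical front from its birth, regarding non-physical fronts as the fastest family. Consider the total strength of the weak fronts *approaching* it: those of a faster family on its left, and those of a slower family on its right.

When our front crosses a weak front $\sigma'$, this quantity drops by $|\sigma'|$, up to an error $CI$ if the event is physical. At other physical events it grows by at most $CI$. Therefore
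$$\text{total strength crossed}\le\text{strength approaching at birth}+C\sum I\le C.\tag{4.1}$$
Each crossing multiplies the size of our front by at most $1+C|\sigma'|$, and a cancellation does not increase it. So its size never exceeds $C$ times its size at birth. In particular, rarefaction fronts have strength $O(\delta)$.

Let $\mathcal N$ be the sum, over all non-physical fronts, of their maximal sizes. Then
$$\mathcal N\le C\sum_{I<\iota}I\le C\iota^{1-\nu}\sum I^\nu=C\delta\sum I^\nu .$$
Lemma 3 gives
$$\mathcal G^*+c_*\vartheta\sum I^\nu\le\vartheta(\bar b+\tfrac12)+C\mathcal N.$$
Since $\delta\le\varepsilon_0\ll\vartheta$, it follows that $\sum I^\nu\le C$, that $\mathcal N+\sum_{I<\iota}I\le C\delta$, and that $\mathcal G^*\le\vartheta(\bar b+1)$. Lemma 3 applied to $\mathcal G$ now gives $\mathcal G+\sum I\le C\varepsilon$.

The triples and the wall state vary by at most $C(\sum I+\mathcal N)$. Residuals and excesses grow only at absorptions, so they are $O(\mathcal N)$. This proves assertions 1 and 2.

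To recover (B), use as coordinates near $\gamma_j$ the function $\lambda_+$ and three Riemann invariants of $r_+$. Across sector $j$, the invariants have total variation $O(\varepsilon)$, and $\lambda_+$ has negative variation $O(\varepsilon)$. The end states of the sector are within $C\varepsilon$ of the ends of $\gamma_j$. So all its states are within $C\varepsilon$ of $\gamma_j$. The induction closes for $\varepsilon_0\ll\eta$.

**Step 2: finiteness.** There are finitely many accurate events, because $\sum I$ is bounded and $g$ has finitely many jumps. After the last one, the number of weak fronts does not increase, so it is eventually constant.

From then on, every physical event is a crossing. Each crossing lowers the number of pairs in which a faster family lies to the left of a slower one. So there are finitely many physical events and finitely many non-physical fronts. Each non-physical front overtakes each weak front at most once.

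The large fronts never meet each other or the wall, since their speeds stay near the distinct positive numbers $s_j$.

**Step 3: pointwise estimate.** An original front is approached only by active fronts. By (4.1), it crosses a total strength $O(\varepsilon)$. Cancellations and non-physical fronts change its speed by at most $C(\sum I+\mathcal N)$. Its speed thus varies by $O(\varepsilon)$ during its life, and so
$$|\dot z_\alpha-z_\alpha/t|\le C\varepsilon.\tag{4.2}$$
The weak fronts that are not original have total strength at most $C\varepsilon+C\sum I\le C\varepsilon$.

Fix $(t,z)$ in sector $j$ and write $\Pi=\Pi_j(z/t)$. Suppose that $\lambda_+(U(t,z))\ge\Pi+2C_1\varepsilon$, with $C_1$ large. Since $\lambda_+\le b_j+C\varepsilon$, we have $\Pi<b_j$, and hence $z/t\le\Pi$.

Between the left end of the sector and $z$, the function $\lambda_+$ sweeps the interval $[\Pi+C_1\varepsilon,\Pi+2C_1\varepsilon]$. Non-original and non-physical fronts cannot cover this interval. So some original front to the left of $z$ has speed at least $\Pi+C_1\varepsilon-C\delta$. This contradicts (4.2).

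The lower bound on $\lambda_+$ is symmetric, using fronts to the right of $z$. With Step 1, this proves assertion 3.

**Step 4: angular motion.** Let $P=\sum_\alpha|\sigma_\alpha||\dot z_\alpha-\xi_\alpha|$, summed over the weak fronts. Then $P(0+)\le C\varepsilon$. Between events, each $\xi_\alpha$ is constant or moves towards $\dot z_\alpha$. Hence $\dot P=-\sum|\sigma_\alpha||\dot\xi_\alpha|$.

In a crossing or merging, the speed of each front changes by at most $C$ times the strength of the other. In a cancellation, the stronger front changes in strength and speed by $O(I)$. Newly created waves always have total strength $O(I)$. So $\Delta P\le CI$ at every physical event. By (4.1), the overtakings by non-physical fronts add at most $C\mathcal N$ in total. Integration gives assertion 4. ∎

## 5. The $L^1$ estimate

**Proposition 5.** *If $\varepsilon_0$ is small, there is $\mu\in[0,1)$ with the following property. Let $U,V$ be approximate solutions with meshes at most $\delta$ and data $(U_0,g)$, $(V_0,\tilde g)$. For $z_0\ge2\hat\lambda t$,*
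$$\int_0^{z_0-\hat\lambda t}|U-V|(t,z)\,dz\le C(D+t^\mu D^{1-\mu}),$$
*where*
$$D=\int_0^{z_0}|U_0-V_0|\,dz+\int_0^t|g-\tilde g|+\delta t .$$
*In the cases listed in part (c) of the theorem, $\mu=0$.*

In this section, $o(1)$ refers to $\varepsilon_0\to0$ with all weights fixed. The constant $C_0$ is independent of the weights. Brackets $[\,\cdot\,]$ denote the right value minus the left value.

### 5.1 Aligning the shocks

Let $X_j,Y_j$ be the positions of the large fronts of $U,V$. Put $h_j=Y_j-X_j$, so that $|h_j|\le C\varepsilon_0t$. Let $\chi_j(\xi)$ be the piecewise linear cutoff equal to $1$ for $|\xi-s_j|\le\sqrt{\varepsilon_0}$ and to $0$ for $|\xi-s_j|\ge2\sqrt{\varepsilon_0}$. The map
$$\varphi_t(z)=z-\sum_j\chi_j(z/t)\,h_j(t)$$
is an increasing homeomorphism with $\varphi_t(Y_j)=X_j$.

Define $\tilde V(t,\varphi_t(z))=V(t,z)$. Then $U$ and $\tilde V$ have the same sectors, and $|U-\tilde V|\le C\varepsilon_0$ by Proposition 4(3). Since $V$ has bounded variation,
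$$\|V-\tilde V\|_{L^1}\le C\sum_j|h_j|.\tag{5.1}$$
A front of $V$ with speed $\dot z_\alpha$ becomes a front of $\tilde V$ with speed
$$\dot z_\alpha-\sum_j\big(\chi_j(\xi_\alpha)\dot h_j+\chi_j'(\xi_\alpha)\dot\xi_\alpha h_j\big).\tag{5.2}$$

### 5.2 The functional

Define $q_-,q_+\in\mathbb R$ and $q_0\in\mathbb R^2$ by
$$\tilde V=\mathcal S_+(q_+)T_0(q_0)\mathcal S_-(q_-)U.$$
Let $\Lambda_-$, $\Lambda_0=0$ and $\Lambda_+$ be the speeds of these three jumps. There are smooth functions $E_i(U,\tilde V)$, equal to $E_i(U)$ on the diagonal, such that for every speed $s$
$$(F-sH)(\tilde V)-(F-sH)(U)=\sum_iE_if_i,\qquad f_i:=(\Lambda_i-s)q_i.\tag{5.3}$$

We need two sums over the weak fronts of $U$ and $\tilde V$.

- $A_i(z)$ is the total strength of the fronts, other than $+$ rarefactions, that are of a family faster than $i$ and lie to the left of $z$, or are of a slower family and lie to the right.
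- For $i=\pm$, $N_i(z)$ is the total strength of the $i$-shocks of $\tilde V$ to the left of $z$, minus the same quantity for $U$.

Only active fronts occur in these sums, so both are $O(\varepsilon_0)$. Put $Z_i=q_i+2N_i$ and
$$
\mathcal D=\sum_iW_i|q_i|+\kappa\sum_{i=\pm}q_iZ_i,\qquad
\mathcal Q=\sum_i\Lambda_iW_i|q_i|+\kappa\sum_{i=\pm}\Lambda_iq_iZ_i,
$$
$$\Phi(t)=\int_0^{z_0-\hat\lambda t}\mathcal D\,dz+\omega'\sum_j|h_j| .$$
In sector $j$, the weights are
$$
\begin{aligned}
W_+&=\varpi_+\,\psi_j(\lambda_+(U))\,e^{\kappa A_+},\\
W_i&=\varpi_i\exp\big(K'\Psi_j(\lambda_+(U))+K'\Psi_j(\lambda_+(\tilde V))+\kappa A_i\big),\qquad i=-,0,
\end{aligned}
$$
where $\Psi_j(\lambda)=\int_{a_j}^\lambda\psi_j$.

**The factors $\varpi_i$ in sector $0$.** These are positive functions of $\xi=z/t$. Let $\bar\lambda_\pm$ be the speeds at the wall state of $\bar U$. We require
$$\varpi_-(0)|\bar\lambda_-|>k_w\bar\lambda_+\varpi_+(0).\tag{5.4}$$
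If $a_0<b_0$, take $\varpi_+=\varpi_0=1$, take $\varpi_-$ to be a large constant, and put $\mu_0=0$.

If $a_0=b_0$, we also require
$$\varpi_+(s_1)>|\ell|\,\varpi_-(s_1).\tag{5.5}$$
In this case we take $\varpi_0$ to be a small constant, and
$$\varpi_+=c_+(\bar\lambda_++\beta'-\xi)^{-\mu_0},\qquad\varpi_-=c_-(\xi-\bar\lambda_-+\beta')^{-\mu_0}.$$
Positive constants $c_\pm$ and a small $\beta'>0$ satisfying (5.4) and (5.5) exist provided that
$$|\ell|k_w\bar\lambda_+/|\bar\lambda_-|<\mathfrak L^{\mu_0}.$$
Here $\mathfrak L$ is given by (2.5), and $\mathfrak L=\infty$ if the left side of shock $1$ is sonic. By (2.5) and $k_sk_w<1$, the inequality holds for some $\mu_0\in[0,1)$. In the case of Lemma 1(3) we take $\mu_0=0$.

In all cases, for small $\varepsilon_0$,
$$(\partial_t+\Lambda_i\partial_z)\varpi_i\le\mu_0\varpi_i/t.\tag{5.6}$$
Set $\mu=\sqrt{\mu_0}$.

**The other factors.** In sector $j\ge1$, take $\varpi_+=1$ and $\varpi_-=\varpi_0=(\Omega')^j$. Choose smooth functions $\psi_j\ge1$ with
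$$\int_{a_j}^{b_j}\psi_j\le b_j-a_j+1.\tag{5.7}$$
We require $\psi_0(a_0)=1$, and $\psi_j=M'$ at every other endpoint of the intervals $[a_j,b_j]$. If $a_0=b_0$, take $\psi_0\equiv1$. By (5.7), the weights $W_-$ and $W_0$ are bounded independently of $M'$ when $\varepsilon_0$ is small.

The order of choice is: the factors $\varpi_i$ of sector $0$, then $K'$, $\Omega'$, $M'$, $\omega'$, $\kappa$, and finally $\varepsilon_0$.

Since $Z_i=o(1)$, we have $\mathcal D=(1+o(1))\sum W_i|q_i|$. By (5.1), $\Phi$ controls $\|U-V\|_{L^1(0,z_0-\hat\lambda t)}$.

Between events, $\Phi$ is locally Lipschitz. Each front moving with speed $s$ contributes $[\mathcal Q-s\mathcal D]$ to $\dot\Phi$. If fronts of $U$ and $\tilde V$ travel together, we order them in any way compatible with their lists. The remaining terms of $\dot\Phi$ are
$$\mathcal Q|_{z=0}-(\mathcal Q+\hat\lambda\mathcal D)|_{z=z_0-\hat\lambda t}+\int(\partial_t\mathcal D+\partial_z\mathcal Q)\,dz+\omega'\sum_j\frac{d|h_j|}{dt},\tag{5.8}$$
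where the integral is taken between the fronts. The second term is nonpositive. By (5.6), the integral is at most $(1+o(1))\mu_0\Phi/t\le\mu\Phi/t$.

### 5.3 Weak fronts

**Lemma 6.** *One can choose $K'$ independently of $\Omega'$ and $M'$ so that the following holds for $\kappa$ large and $\varepsilon_0$ small. Every weak front of $U$ or $\tilde V$, with strength $\sigma$ and unshifted speed $s$, satisfies*
$$[\mathcal Q-s\mathcal D]\le C\delta|\sigma| .$$

*Proof.* Let $k$ now denote the family of the front. Put $\varsigma=1$ if the front belongs to $\tilde V$, and $\varsigma=-1$ if it belongs to $U$.

For a rarefaction, replace the right state by the Hugoniot state with the same $\sigma$, and replace $s$ by the corresponding shock speed. This changes $[\mathcal Q-s\mathcal D]$ by at most $C\sigma^2\le C\delta|\sigma|$. So we may assume that the jump conditions hold exactly.

Use superscripts $L,R$ for the two sides, and put $\mathcal F=\sum_i|f_i^L|$. By (5.3), $[\sum E_if_i]=0$. Since $[E_i]=O(|\sigma|)$, and $|\Lambda_i-s|$ is bounded below for $i\neq k$,
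$$|[f_i]|\le C_0|\sigma|\mathcal F\ \text{ for all }i,\qquad|q_i^L|+|q_i^R|\le C_0\mathcal F\ \text{ for }i\ne k.\tag{5.9}$$
Differentiating $q$ on the diagonal $U=\tilde V$ gives $[q_k]=\varsigma\sigma+o(1)|\sigma|$, and $[q_i]=o(1)|\sigma|$ for $i\ne k$. The definition of $N_i$ then gives
$$[Z_i]=o(1)|\sigma|\quad(i\neq k),\qquad[Z_k]=(\varsigma+o(1))|\sigma|\quad(k=\pm).\tag{5.10}$$
In the rest of this proof, $C$ and $c'>0$ are independent of $\kappa$, except in the error term $C\delta|\sigma|$.

**The families $i\ne k$.** By (5.9) and (5.10), $\kappa[f_iZ_i]=o(1)|\sigma|\mathcal F$. Also,
$$[W_i|q_i|(\Lambda_i-s)]\le\operatorname{sgn}(\Lambda_i-s)\,[W_i]\,|f_i^L|+C_0W_i|\sigma|\mathcal F.\tag{5.11}$$
If the front is not a $+$ rarefaction, then $\operatorname{sgn}(\Lambda_i-s)[A_i]=-|\sigma|$. Hence
$$\operatorname{sgn}(\Lambda_i-s)[W_i]\le-(c'\kappa-C)|\sigma|.\tag{5.12}$$
If it is a $+$ rarefaction, then $\Lambda_i<s$ and $\lambda_+$ increases across it by $\sigma$. Hence
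$$\operatorname{sgn}(\Lambda_i-s)[W_i]\le-\tfrac12K'\psi_jW_i|\sigma|.\tag{5.13}$$

**The family $k$.** If $k=0$, then $f_0=0$ on both sides, and this family contributes nothing. Let $k=\pm$. We claim that
$$
\begin{aligned}
\Lambda_k^L-s&=-\varsigma(\tfrac12+o(1))\,q_k^R+O(\mathcal F),\\
\Lambda_k^R-s&=-\varsigma(\tfrac12+o(1))\,q_k^L+O(\mathcal F).
\end{aligned}\tag{5.14}
$$
For example, take a front of $\tilde V$. The function $U\mapsto\Lambda_k(U,\tilde V^L)$ equals $s$ at $U=\tilde V^R$. Its derivative along $r_k$ is $\frac12+o(1)$. Expanding $U-\tilde V^R$ in the components $q_i^R$ and using (5.9) gives the first formula. The other cases are identical.

The family $k$ contributes $\mathcal T_1+\mathcal T_2$, where
$$\mathcal T_1=[W_k|q_k|(\Lambda_k-s)],\qquad \mathcal T_2=\kappa[f_kZ_k]=\kappa\varsigma|\sigma|f_k^L+o(1)|\sigma|\mathcal F .$$
There are three cases.

*(i) $q_k^Lq_k^R>0$.* Then $\mathcal T_1=\pm[W_kf_k]$. Since $A_k$ does not jump here,
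$$\mathcal T_1\le C|\sigma||f_k^L|+C_0W_k|\sigma|\mathcal F.$$
Multiplying the first formula in (5.14) by $\varsigma q_k^L$ gives $\varsigma f_k^L\le-|f_k^L|+o(1)\mathcal F$.

*(ii) $q_k^Lq_k^R\le0$ and the front is a shock.* Then $|q_k^{L,R}|\le2|\sigma|$ and $\varsigma q_k^L\ge0\ge\varsigma q_k^R$. By (5.14), $\Lambda_k^L-s\ge-C_0\mathcal F$ and $\Lambda_k^R-s\le C_0\mathcal F$. Therefore
$$\mathcal T_1\le-W_k^L|f_k^L|+C_0W_k|\sigma|\mathcal F .$$
Here $W_k^L\ge2\kappa|\sigma|$, because $\sigma=o(1)$.

*(iii) $q_k^Lq_k^R\le0$ and the front is a rarefaction.* Then $|q_k^{L,R}|\le2\sigma$, and (5.14) gives $|f_k^{L,R}|\le C_0\sigma(\sigma+\mathcal F)$.

In all three cases,
$$\mathcal T_1+\mathcal T_2\le-(\kappa-C)|\sigma||f_k^L|+(C_0W_k+o(1))|\sigma|\mathcal F+C\delta|\sigma|.\tag{5.15}$$

**Summation.** Apart from $C\delta|\sigma|$, the positive terms in (5.11) and (5.15) total at most
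$$\big(C_0(W_-+W_0+W_+)+o(1)\big)|\sigma|\sum_i|f_i^L|.$$
For $\kappa$ large, (5.12) and (5.15) absorb the corresponding components. The remaining components are $i=-,0$ at a $+$ rarefaction. By (5.13), they are absorbed if
$$K'\psi_jW_i\ge4C_0(W_-+W_0+W_+).$$
We have $\psi_j\ge1$ and $\Psi_j\ge-o(1)$. So this holds once $K'$ is large compared with the ratios $(\varpi_-+\varpi_0+\varpi_+)/\varpi_i$ for $i=-,0$. These ratios are already fixed in sector $0$, and are at most $3$ in the other sectors. ∎

### 5.4 Large fronts and the wall

**Lemma 7.** *The constants $\varpi_0$ (in sector $0$), $\Omega'$, $M'$ and $\omega'$ can be chosen so that, at large front $j$ with $s=\dot X_j$,*
$$[\mathcal Q-s\mathcal D]\le-2\omega'|\dot h_j|+C\delta .$$
*Moreover, $\mathcal Q|_{z=0}\le C|g-\tilde g|$.*

*Proof.* By Proposition 4(2), $U$ and $V$ satisfy the jump conditions up to $O(\delta)$, with speeds $s$ and $s+\dot h_j$. Subtracting and using (5.3) gives
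$$\sum_iE_i^Rf_i^R-\sum_iE_i^Lf_i^L=\dot h_j[H(\tilde V)]+O(\delta).$$
Put $\mathcal I=|f_+^L|+\sum_i|f_i^R|$. Lemma 1(1) gives
$$|f_-^L|+|f_0^L|+|\dot h_j|\le C_0(\mathcal I+\delta).\tag{5.16}$$
For $j=1$ it gives, more precisely,
$$|f_-^L|\le(|\ell|+o(1))|f_+^L|+C_0\sum_i|f_i^R|+C_0\delta.\tag{5.17}$$

We now use the entropy conditions of both solutions. The speed $\Lambda_+^L$ lies between the values of $\lambda_+$ at the two ends of the jump $q_+^L$.

One end is $\tilde V^L$, where $\lambda_+\ge s+\dot h_j-C\delta$. The other end is within $C_0(|f_-^L|+|f_0^L|)$ of $U^L$, where $\lambda_+\ge s-C\delta$. With (5.16), and the same argument on the right, we obtain
$$\Lambda_+^L-s\ge-C(\mathcal I+\delta),\qquad\Lambda_+^R-s\le C(\mathcal I+\delta).$$
Since $q_i$ and $Z_i$ are $o(1)$, it follows that
$$[\mathcal Q-s\mathcal D]\le-W_+^L|f_+^L|-\sum_iW_i^R|f_i^R|+W_-^L|f_-^L|+W_0^L|f_0^L|+o(1)\mathcal I+C\delta.\tag{5.18}$$

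By (5.7), $W_-^L$ and $W_0^L$ are at most $C_2(\Omega')^{j-1}$, with $C_2$ independent of $\Omega'$ and $M'$. On the other hand, $W_-^R,W_0^R\ge(\Omega')^j/2$ and $W_+^R\ge M'/2$. We also have $W_+^L\ge M'/2$, unless $j=1$ and $a_0=b_0$.

Choose $\Omega'$ large, and then $M'$ large. By (5.16), the right side of (5.18) is at most $-c'\mathcal I+C\delta$ for some $c'>0$.

In the exceptional case, (5.17) shows that the coefficient of $|f_+^L|$ is at most
$$-\varpi_+(s_1)+|\ell|\varpi_-(s_1)+C_0\varpi_0+o(1).$$
By (5.5), this is negative if $\varpi_0$ is small, so the same bound holds. In either case, (5.16) lets us choose $\omega'$.

At the wall, $w(\tilde V)-w(U)=\tilde g-g$, and contacts do not change $w$. Hence
$$|q_+|\le(k_w+o(1))|q_-|+C_0|g-\tilde g|.$$
Since $\Lambda_0=0$,
$$\mathcal Q|_{z=0}=(\varpi_+(0)\bar\lambda_++o(1))|q_+|-(\varpi_-(0)|\bar\lambda_-|+o(1))|q_-| .$$
Condition (5.4) finishes the proof. ∎

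### 5.5 Proof of Proposition 5

The non-physical fronts have bounded speeds, also after the shift. They contribute $O(\delta)$ to $\dot\Phi$.

It remains to include the correction (5.2) for the weak fronts of $\tilde V$. At such a front, $|[\mathcal D]|\le C|\sigma|$. By Proposition 4(1) and 4(3), the weak fronts in the support of $\chi_j$ have total strength $O(\sqrt{\varepsilon_0})$. So the correction contributes at most
$$o(1)\sum_j|\dot h_j|+\mathfrak m(t)\Phi,\qquad\mathfrak m=C\varepsilon_0^{-1/2}\sum_\alpha|\sigma_\alpha||\dot\xi_\alpha| .$$
By Proposition 4(4), $\int_0^\infty\mathfrak m\le C$. Combining this with (5.8) and Lemmas 6 and 7, we get
$$\dot\Phi\le\Big(\frac\mu t+\mathfrak m(t)\Big)\Phi+C|g-\tilde g|+C\delta$$
between events.

At a physical event, $A_i$ and $N_i$ change by $O(I)$ almost everywhere. So $\Phi$ is multiplied by at most $1+CI$, and the product of all these factors is bounded. Other events leave $\Phi$ unchanged. Gronwall's inequality gives, for $0<t_0\le t$,
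$$\Phi(t)\le C(t/t_0)^\mu\big(\Phi(t_0)+D\big).$$
Both approximations are Lipschitz in time with values in $L^1$, and $|h_j(t_0)|\le Ct_0$. So $\Phi(t_0)\le C(D+t_0)$. Taking $t_0=\min(t,D)$ completes the proof. ∎

## 6. Proof of the theorem

**Existence.** Write $U_0$ in the variable $z$. Approximate the data in $L^1_{\rm loc}$ by data of the kind used in Section 4.1, and let $\delta\to0$. By Proposition 5, the approximations $U^\delta(t,\cdot)$ converge in $L^1_{\rm loc}$, locally uniformly in $t$. The limit $U$ is independent of all choices. It has uniformly bounded variation in $z$, and is Lipschitz in $t$ with values in $L^1_{\rm loc}$.

Weak shocks and contacts satisfy the jump conditions exactly. By Proposition 4(2), the total error per unit time from all other fronts is at most
$$C\sum_{\rm rarefactions}\sigma^2+C\delta\le C\delta.$$
The entropy $S$ is constant across rarefactions, contacts are stationary, and all shocks increase $S$ along particle paths. So $S^\delta_t\ge0$ up to an error of mass $O(\delta)$ per unit time.

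The wall condition holds exactly for $U^\delta$. It passes to the limit because $-w$ is the flux in the first equation of (2.1). Thus $U$ solves (2.1), and Section 2.1 gives (a).

**Structure.** By Proposition 4(1) and Helly's theorem, along a subsequence the large triples converge for almost every $t$ to triples $(U^L_j,U^R_j,\dot X_j)$. These are within $C\varepsilon$ of their background values and have variation at most $C\varepsilon$. Their residuals and excesses vanish, so they are exact shocks satisfying (H2). The curves $X_j^\delta$ converge locally uniformly to $X_j$, and Proposition 4(3) passes to the limit.

We must check that $U_j^L$ and $U_j^R$ are the traces of $U$, since weak fronts could accumulate at the shock. Let $U^*$ be the left trace of $U$, and put $s=\dot X_j$.

Integrate the approximate equations and the entropy inequality over $\{z<X_j^\delta(t)\}$, against nonnegative test functions supported near the curve. Let $\delta\to0$, and then concentrate the test functions on the curve. For almost every $t$ this gives
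$$(F-sH)(U^*)=(F-sH)(U_j^L),\qquad S(U^*)\ge S(U_j^L).$$
The two states are within $C\varepsilon$ of each other. If they differed, they would form an entropy-increasing weak $+$ shock of speed $s$, with $U_j^L$ on its right. The strict Lax inequality would give $\lambda_+(U_j^L)<s$, contradicting (H2). Hence $U^*=U_j^L$.

On the right, the same argument would produce a weak shock with left state $U_j^R$. This would give $\lambda_+(U_j^R)>s$, which is again impossible.

Finally, put $y_j(x)=y(x,X_j(x))$, so that $y_j'=w+\dot X_j/(\rho u)$. The function
$$y(t,z)=y_w(t)+\int_0^z\frac{dz'}{\rho u}$$
differs from its background value by at most $C\varepsilon(t+z)$. Each $\bar U_j$ is Lipschitz in $y/x$ and constant for large slopes. So the pointwise estimate transfers to the physical plane. This proves (b).

**Continuous dependence.** Proposition 5 passes to the limit. The heights above the wall, $\int_0^z dz'/(\rho u)$, of the two solutions differ by at most $C\|U-V\|_{L^1(0,z)}$. An increasing change of variable that moves points by at most $h$ changes a BV function by at most $2h\operatorname{TV}$ in $L^1$.

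Hence the $L^1$ distances in $z$ and in $y-y_w$ are comparable, after enlarging the interval by a fixed factor. Taking $z_0$ to be a large multiple of $r$ gives (c).

**Asymptotics.** The algorithm commutes with dilations of $(t,z)$. Since its limit is unique, the solution with constant data is self-similar. Apply (c) to $U$ and $U^\infty$, with $rx$ in place of $r$. Since $U_0(y)\to U_0(\infty)$ and $g(x)\to g(\infty)$, we have $D=o(x)$. As $\mu<1$, this gives (d). ∎

**Remark.** Suppose the inequality in (H3) is strictly reversed at a shock next to the wall. Then $X<0$ in (2.4), and the round-trip reflection coefficient $|1-X|/|1+X|$ exceeds $1$. In the linearized problem, a wave is then amplified on every trip between the wall and the shock. So (H3) is the threshold for linear BV stability of that shock.

## References

1. P. Baiti, H. K. Jenssen, On the front-tracking algorithm, *J. Math. Anal. Appl.* 217 (1998), 395–404.
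2. S. Bianchini, A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, *Ann. of Math.* 161 (2005), 223–342.
3. A. Bressan, *Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem*, Oxford University Press, 2000.
4. A. Bressan, T.-P. Liu, T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, *Arch. Ration. Mech. Anal.* 149 (1999), 1–22.
5. G.-Q. Chen, J. Kuang, Y. Zhang, Two-dimensional steady supersonic exothermically reacting Euler flow past Lipschitz bending walls, arXiv:1512.06815.
6. G.-Q. Chen, T.-H. Li, Well-posedness for two-dimensional steady supersonic Euler flows past a Lipschitz wedge, arXiv:math/0610309.
7. G.-Q. Chen, Y. Zhang, D. Zhu, Existence and stability of supersonic Euler flows past Lipschitz wedges, *Arch. Ration. Mech. Anal.* 181 (2006), 261–310.
8. R. M. Colombo, A. Corli, Sonic hyperbolic phase transitions and Chapman–Jouguet detonations, *J. Differential Equations* 184 (2002), 321–347.
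9. A. Corli, M. Sablé-Tougeron, Kinetic stabilization of a nonlinear sonic phase boundary, *Arch. Ration. Mech. Anal.* 152 (2000), 1–63.
10. J. Hu, P. G. LeFloch, $L^1$ continuous dependence property for systems of conservation laws, *Arch. Ration. Mech. Anal.* 151 (2000), 45–93.
11. F. Huang, Y. Wang, J. Zhang, Stability of composite waves consisting of a non-classical Liu shock and a rarefaction wave for a non-convex viscoelastic system, arXiv:2610.13151.
12. G. Lai, Two-dimensional steady supersonic ramp flows of Bethe–Zel'dovich–Thompson fluids, arXiv:2509.08212.
13. G. Lai, Oblique wave interactions in 2D steady supersonic flows of Bethe–Zel'dovich–Thompson fluids, arXiv:2602.14144.
14. M. Lewicka, Well-posedness for hyperbolic systems of conservation laws with large BV data, *Arch. Ration. Mech. Anal.* 173 (2004), 415–445.
15. M. Lewicka, Lyapunov functional for solutions of systems of conservation laws containing a strong rarefaction, *SIAM J. Math. Anal.* 36 (2005), 1371–1399.
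16. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
17. S. Schochet, Sufficient conditions for local existence via Glimm's scheme for large BV data, *J. Differential Equations* 89 (1991), 317–354.
18. D. Vimercati, A. Kluwick, A. Guardone, Oblique waves in steady supersonic flows of Bethe–Zel'dovich–Thompson fluids, *J. Fluid Mech.* 855 (2018), 445–468.
19. D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, *J. Differential Equations* 68 (1987), 118–136.
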